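\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{Many cliques in bounded-degree hypergraphs by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirsch and Radcliffe bounded the number of $t$-cliques in an $s$-graph whose
$i$-degrees are at most $\binom{x-i}{s-i}$, in terms of its number of vertices,
edges, or $u$-cliques. For integral $x$ they identified the extremal $s$-graphs as
shadows of Steiner systems or partial Steiner systems, except when $i=s-1$ in the
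vertex and edge problems. We derive the three bounds and their equality cases from
one averaging lemma, which has a short direct proof. The argument does not invoke
the Kruskal-Katona theorem or its uniqueness theory. It also settles the case
$i=s-1$, and shows that the bounds are not tight, even asymptotically, for
non-integral $x$.
\end{abstract}

\section{Introduction}

A generalized Tur\'an problem asks how many copies of a small graph can be found in
a graph that satisfies given restrictions; see Alon and Shikhelman \cite{AS}. Here
the copies are cliques and the restriction is a bound on degrees.

\subsection{Cliques in graphs of bounded degree}

Among graphs of maximum degree at most $r-1$, disjoint unions of copies of $K_r$
have the most $t$-cliques per vertex and per edge, as shown by Wood \cite{Wood}.
The exact maximum was found by Chase \cite{Chase} for a given number of vertices
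(see also Chao and Dong \cite{CD}), and by Chakraborti and Chen \cite{CC} for a
given number of edges. Kirsch and Radcliffe \cite{KR} extended Wood's bounds to
hypergraphs. They call such bounds, which are attained for infinitely many but not
all values of the parameters, ``signpost'' results. Our aim is to give a simpler
proof of their theorem.

\subsection{Hypergraph definitions and the main theorem}

\begin{defn}
An \emph{$s$-graph} $\cH$ is a family of $s$-subsets, called \emph{edges}, of a
finite vertex set $V$. For $j\ge s$, a \emph{$j$-clique} is a $j$-set all of whose
$s$-subsets are edges, so the $s$-cliques are the edges. We write $k^j(\cH)$ for
the number of $j$-cliques and $d_j(I)$ for the number of $j$-cliques containing a
set $I$. The \emph{maximum $i$-degree} is $\Delta_i(\cH)=\max_{|I|=i}d_s(I)$.
\end{defn}

We abbreviate $I\cup\{v\}$ to $I+v$. For real $x$ we put
$\binom xa=x(x-1)\cdots(x-a+1)/a!$. When $i<j$, the function $\binom{x-i}{j-i}$ is
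positive and strictly increasing on $x\ge j$.

\begin{defn}
A \emph{packing} $P(i,r)$ is a family $\cA$ of $r$-subsets of $V$ such that each
$i$-set lies in at most one member. It is a \emph{Steiner system} $S(i,r,n)$ if
$|V|=n$ and each $i$-set lies in exactly one member. The \emph{shadow}
$\partial_s\cA$ consists of all $s$-subsets of members of $\cA$. We call it a
\emph{packing shadow} $\partial_sP(i,r)$ or a \emph{Steiner shadow}
$\partial_sS(i,r,n)$ accordingly.
\end{defn}

The following statement gathers the three bounds and their equality cases. The edge
problem is the case $u=s$ of part a).

\begin{thm}\label{thm:main}
Let $1\le i<s\le u<t$ be integers and let $x\ge t$ be real. Suppose that $\cH$ is
an $s$-graph on $n\ge i$ vertices with $\Delta_i(\cH)\le\binom{x-i}{s-i}$.
\begin{enumerate}[a)]
\item We have
\[
  k^t(\cH)\le k^u(\cH)\,\frac{\binom xt}{\binom xu}.
\]
If $k^u(\cH)>0$, equality holds if and only if $x$ is an integer and the edges that
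lie in $u$-cliques form a packing shadow $\partial_sP(i,x)$.
\item We have
\[
  k^t(\cH)\le \binom ni\frac{\binom xt}{\binom xi}.
\]
Equality holds if and only if $x$ is an integer and $\cH$ is a Steiner shadow
$\partial_sS(i,x,n)$.
\end{enumerate}
\end{thm}

The inequalities are proved in \cite[Section 3]{KR}. The equality cases are proved
in \cite[Section 4]{KR} for integral $x$, assuming $i\le s-2$ in the vertex and
edge problems. Theorem~\ref{thm:main} needs neither assumption, and so it answers
Problem~2 of \cite{KR} for $t>s$.

\begin{rem}
The omitted parameter values are degenerate. If $s\le x<t$ there are no
$t$-cliques, because one would force $\Delta_i(\cH)\ge\binom{t-i}{s-i}$. If $t=u$
the bound in a) is an identity, and if $t=s$ the bound in b) is the degree-sum
formula. The characterizations in \cite{KR} formally allow $t=u$ and $t=s$, but
they fail there. For example, with $i=1$, $s=u=t=3$ and $x=4$, the Fano plane
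attains both bounds and is not a packing shadow $\partial_3P(1,4)$.
\end{rem}

\subsection{Related work}

The proof in \cite{KR} applies the Kruskal-Katona theorem \cite{Katona,Kruskal} and
Lov\'asz's form of it \cite{Lovasz} to the neighborhood of each $i$-set, with a
separate argument for each of the three problems. For uniqueness it transfers a
theorem of F\"uredi and Griggs \cite{FG} from shadows to cliques by computing
complementary cascades, and then glues the neighborhoods together. Kirsch and Nir
\cite{KN} later localized the vertex bound. Chao, Dong, Shen, and Yang \cite{CDSY}
and Hou and Zhao \cite{HZ} used entropy to treat bounds on a norm of the degree
sequence.

The closest predecessor of our argument is Keevash's short proof of Lov\'asz's
theorem \cite{Keevash}. The inequality in Lemma~\ref{lem:avg} is a form of that
theorem, and its proof uses Keevash's two ingredients: induction through vertex
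links, and the injection from cliques containing a vertex to edges avoiding it.
Following a ratio from one level to the next is also the idea of the entropy proof
of Chao and Yu \cite{CY}. What we change is the parameter of the induction, which
becomes the average number of ways to extend a clique. This removes Keevash's case
distinction, yields all three bounds in one chain, and gives an equality condition
from which the packing can be read off. Our exchange step in
Section~\ref{sec:extremal} adapts the gluing argument of \cite{KR}. It moves
between cliques instead of $i$-sets, and allows $i=s-1$.

Section~\ref{sec:avg} contains the lemma, Section~\ref{sec:bounds} the bounds, and
Section~\ref{sec:extremal} the equality cases. The proof of Theorem~\ref{thm:main}
quotes no outside result. Two supplements do, as in \cite{KR}: the colex form of
the vertex bound quotes Kruskal-Katona, and the asymptotic construction for the
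vertex problem quotes R\"odl's theorem.

\section{An Averaging Lemma}\label{sec:avg}

Fix an $s$-graph $\cH$ and an integer $j\ge s$.

\begin{defn}
For a $j$-clique $E$ let
\[
  R(E)=\{v\in V: E+v\text{ is a clique}\},
\]
so that $E\subseteq R(E)$. If $d_j(I)>0$, let $\rho_j(I)$ be the average of
$|R(E)|$ over the $j$-cliques $E\supseteq I$. Note that $\rho_j(I)\ge j$.
\end{defn}

Each $j$-clique $E$ lies in $|R(E)|-j$ cliques of size $j+1$. Counting pairs of
cliques $E\subset K$ with $I\subseteq E$, $|E|=j$ and $|K|=j+1$ therefore gives
\begin{equation}\label{eq:count}
  (j+1-|I|)\,d_{j+1}(I)=(\rho_j(I)-j)\,d_j(I).
\end{equation}

\begin{lem}\label{lem:avg}
If $I$ is an $i$-set with $d_j(I)>0$, then
\[
  d_j(I)\ge\binom{\rho_j(I)-i}{j-i}.
\]
If $i<j$ and equality holds, then $R(E)$ is the same set for all $j$-cliques
$E\supseteq I$.
\end{lem}

\begin{proof}
We use downward induction on $i$. For $i=j$ both sides are $1$. Let $i<j$ and put
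$W=\{v\notin I: d_j(I+v)>0\}$. Each $j$-clique containing $I$ contains exactly
$j-i$ of the sets $I+v$. Hence $\rho_j(I)$ is a weighted average of the numbers
$\rho_j(I+v)$, $v\in W$, with positive weights proportional to $d_j(I+v)$.

Fix $v\in W$ and count the $j$-cliques $E\supseteq I$ with $v\in R(E)$. There are
$d_j(I+v)$ that contain $v$ and, by the bijection $E\mapsto E+v$, there are
$d_{j+1}(I+v)$ that do not. Applying \eqref{eq:count} and then the induction
hypothesis to $I+v$, we get
\begin{equation}\label{eq:step}
  d_j(I)\ge d_j(I+v)+d_{j+1}(I+v)
  =\frac{\rho_j(I+v)-i}{j-i}\,d_j(I+v)
  \ge\binom{\rho_j(I+v)-i}{j-i}.
\end{equation}
Some $v\in W$ has $\rho_j(I+v)\ge\rho_j(I)$, and the inequality follows.

Suppose that equality holds. By \eqref{eq:step}, no $\rho_j(I+v)$ exceeds the
average $\rho_j(I)$, so all of them equal it and \eqref{eq:step} is tight for every
$v\in W$. Tightness of its first inequality says that $v\in R(E)$ for every
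$j$-clique $E\supseteq I$. Conversely, if $v\in R(E)\setminus I$, then the clique
$E+v$ has a $j$-subset containing $I+v$, so $v\in W$. Thus $R(E)=I\cup W$.
\end{proof}

\section{Signpost Bounds}\label{sec:bounds}

\subsection{Fixing the number of vertices, edges, or cliques}

Both inequalities of Theorem~\ref{thm:main} compare two terms of the following
chain.

\begin{thm}\label{thm:chain}
Let $1\le i<s\le t\le x$, and let $\cH$ be an $s$-graph on $n$ vertices with
$\Delta_i(\cH)\le\binom{x-i}{s-i}$. Then
\begin{equation}\label{eq:chain}
  \frac{k^t(\cH)}{\binom xt}\le\frac{k^{t-1}(\cH)}{\binom x{t-1}}\le\dots\le
  \frac{k^s(\cH)}{\binom xs}\le\frac{\binom ni}{\binom xi}.
\end{equation}
\end{thm}

\begin{proof}
Let $I$ be an $i$-set and let $s\le j<t$. Suppose that
$d_j(I)\le\binom{x-i}{j-i}$, as is true for $j=s$. If $d_j(I)>0$, then
Lemma~\ref{lem:avg} gives
\begin{equation}\label{eq:squeeze}
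  \binom{\rho_j(I)-i}{j-i}\le d_j(I)\le\binom{x-i}{j-i}.
\end{equation}
Hence $\rho_j(I)\le x$, and by \eqref{eq:count},
\begin{equation}\label{eq:local}
  (j+1-i)\,d_{j+1}(I)\le(x-j)\,d_j(I).
\end{equation}
This also holds when $d_j(I)=0$, since both sides then vanish. It implies
$d_{j+1}(I)\le\binom{x-i}{j+1-i}$, so by induction \eqref{eq:local} holds for all
$s\le j<t$.

Now sum \eqref{eq:local} over all $i$-sets. Since
$\sum_I d_j(I)=\binom ji k^j(\cH)$ and $(j+1-i)\binom{j+1}i=(j+1)\binom ji$, we
obtain
\[
  (j+1)\,k^{j+1}(\cH)\le(x-j)\,k^j(\cH).
\]
These are all the inequalities in \eqref{eq:chain} except the last. The last
follows from $\binom si k^s(\cH)=\sum_I d_s(I)\le\binom ni\binom{x-i}{s-i}$ and
$\binom xs\binom si=\binom xi\binom{x-i}{s-i}$.
\end{proof}

\subsection{The colex form of the vertex bound}

The vertex bound is also given in \cite{KR} in terms of colex order. We repeat the
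short argument for completeness; we do not simplify it or use it later. For
$1\le a\le b$, let $k^b_a(D)$ be the number of $b$-cliques in the $a$-graph formed
by the first $D$ sets of size $a$ in colex order. The Kruskal-Katona theorem
\cite{Katona,Kruskal} states that an $a$-graph with at most $D$ edges has at most
$k^b_a(D)$ cliques of size $b$.

Suppose that $\Delta_i(\cH)\le D$ and $|I|=i$. If $K\supseteq I$ is a $t$-clique,
then $K\setminus I$ is a $(t-i)$-clique of the neighborhood
$\{E\setminus I: I\subseteq E\in\cH\}$, an $(s-i)$-graph with at most $D$ edges.
Therefore
\begin{equation}\label{eq:colex}
  \binom ti k^t(\cH)=\sum_I d_t(I)\le\binom ni k^{t-i}_{s-i}(D),
\end{equation}
and equality requires every neighborhood to have $k^{t-i}_{s-i}(D)$ such cliques.

\section{Extremal Hypergraphs and Tightness}\label{sec:extremal}

\subsection{Cliques in packing shadows}

The next lemma is from \cite{KR}; the argument we give also appears in \cite{HZ}.

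\begin{lem}\label{lem:packing}
Let $1\le i<s\le r$ and let $\cA$ be a $P(i,r)$. Then
$\Delta_i(\partial_s\cA)\le\binom{r-i}{s-i}$, and
$k^j(\partial_s\cA)=|\cA|\binom rj$ for all $j\ge s$.
\end{lem}

\begin{proof}
All edges containing a given $i$-set lie in the one member of $\cA$ that contains
it, which proves the degree bound. If $K$ is a clique and $I\subseteq K$ is an
$i$-set, then each vertex of $K$ lies in an edge containing $I$. So $K$ lies in
exactly one member of $\cA$. Conversely, each $j$-subset of a member is a clique.
\end{proof}

\subsection{The equality cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities follow from Theorem~\ref{thm:chain}. Deleting the edges that lie
in no $u$-clique changes neither $k^u(\cH)$ nor $k^t(\cH)$, and an $S(i,x,n)$ has
$\binom ni/\binom xi$ members. So by Lemma~\ref{lem:packing} the stated hypergraphs
attain equality.

Suppose that equality holds in a) and that $k^u(\cH)>0$. Then the step from $u$ to
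$u+1$ in \eqref{eq:chain} is tight, so \eqref{eq:local} with $j=u$ is tight for
every $i$-set $I$. Whenever $d_u(I)>0$, this means that $\rho_u(I)=x$, and then
\eqref{eq:squeeze} forces equality in Lemma~\ref{lem:avg}. Consequently, for all
$u$-cliques $E$ and $F$,
\begin{equation}\label{eq:rigid}
  |R(E)|=x,\qquad\text{and}\qquad R(E)=R(F)\quad\text{if }|E\cap F|\ge i.
\end{equation}
In particular $x$ is an integer.

Replace one vertex of a $u$-clique $E$ by a vertex $v\in R(E)\setminus E$. The
resulting set $F$ is a $u$-clique, since it lies in $E+v$. As
$|E\cap F|=u-1\ge i$, we have $R(F)=R(E)$. Repeating such exchanges shows that
\emph{every $u$-subset $F$ of $R(E)$ is a $u$-clique with $R(F)=R(E)$.}

Let $\cA=\{R(E): E\text{ a $u$-clique}\}$. If two members of $\cA$ share an
$i$-set, extend it to a $u$-subset of each; by \eqref{eq:rigid} the two members
coincide. Thus $\cA$ is a $P(i,x)$. The $u$-cliques are exactly the $u$-subsets of
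its members, so the edges lying in $u$-cliques form $\partial_s\cA$.

Finally, suppose that equality holds in b). Then all of \eqref{eq:chain} is tight,
and by its last step every $i$-set lies in an edge. Part a) with $u=s$ shows that
$x$ is an integer and $\cH=\partial_s\cA$ for some $P(i,x)$ $\cA$. This packing
covers every $i$-set, so it is an $S(i,x,n)$.
\end{proof}

\subsection{Asymptotic tightness}

Part a) of the next corollary, with its constructions, is from \cite{KR}. Part b)
answers Problem~3 of that paper for the bounds of Theorem~\ref{thm:main}.

\begin{cor}
Fix $i,s,u,t,x$ as in Theorem~\ref{thm:main}.
\begin{enumerate}[a)]
\item If $x$ is an integer, the two bounds are attained up to a factor $1-o(1)$, as
the prescribed value of $k^u(\cH)$, respectively $n$, tends to infinity.
\item If $x$ is not an integer, both bounds remain true when multiplied by some
constant $c<1$ that depends only on the fixed parameters.
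\end{enumerate}
\end{cor}

\begin{proof}
For a), write the prescribed number of $u$-cliques as $p=a\binom xu+b$ with
$0\le b<\binom xu$. Take the disjoint union of $a$ complete $s$-graphs on $x$
vertices and $b$ complete $s$-graphs on $u$ vertices. It obeys the degree bound,
and it has $p$ cliques of size $u$ and $a\binom xt$ of size $t$. For the vertex
problem, R\"odl's theorem \cite{Rodl} states that for fixed integers $i<x$ there is
a $P(i,x)$ on $n$ vertices with $(1-o(1))\binom ni/\binom xi$ members. Apply
Lemma~\ref{lem:packing} to it.

For b), let $I$ be an $i$-set with $d_u(I)>0$. If $\rho_u(I)=x$, then
\eqref{eq:squeeze} and Lemma~\ref{lem:avg} give $x=|R(E)|$ for some $E$, which is
impossible. So $\rho_u(I)$ is a rational number less than $x$ with denominator at
most $d_u(I)\le\binom{x-i}{u-i}$. Let $x'$ be the largest rational number less than
$x$ with denominator at most $\binom{x-i}{u-i}$. Then \eqref{eq:local} holds for
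$j=u$ with $x'$ in place of $x$, and the corresponding step of \eqref{eq:chain}
gains the factor $c=(x'-u)/(x-u)<1$.
\end{proof}

\section{Open Problems}

Two questions raised in \cite{KR} are not settled by this argument.

\begin{problem}
For integral $x$, find the exact maximum of $k^t(\cH)$ when the number of vertices,
edges, or $u$-cliques rules out equality in Theorem~\ref{thm:main}.
\end{problem}

\begin{problem}
Suppose that the degree bound $D$ is not $\binom{r-i}{s-i}$ for any integer $r$.
Find the correct constants in the three bounds, and decide when \eqref{eq:colex} is
asymptotically tight.
\end{problem}

\end{document}
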